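\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,needspace}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newcommand{\RR}{\mathbb R}
\newcommand{\SL}{\mathbb S}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\result}[1]{\par\addvspace{9pt}\Needspace{5\baselineskip}\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\addvspace{5pt}\Needspace{3\baselineskip}\noindent\textit{#1}\ }
\newcommand{\qedbox}{\hfill$\square$}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\title{Energy equality and Liouville theorems for steady Navier--Stokes flows in domains with noncompact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider steady Navier--Stokes flows with finite Dirichlet integral in domains whose noncompact boundary carries a nonzero constant velocity, and we ask whether energy can enter such a flow from infinity. In the plane we prove that it cannot if the domain is a Lipschitz epigraph outside a bounded set. Every solution then satisfies the energy equality, and every unforced solution is constant. This covers all sectors of opening less than $2\pi$, whatever the size and direction of the velocity. At opening $2\pi$ both statements are false: we construct nonconstant unforced solutions outside a half-line that slides along itself. In three dimensions we prove the energy inequality and the Liouville theorem for Lipschitz epigraphs whose boundary stays away from the upstream direction. The rigidity proofs use a Rellich estimate for dual problems and, in the plane, a scalar elliptic equation for the slope of the streamlines.
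\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^n$, $n\in\{2,3\}$, be an unbounded domain. This paper concerns the stationary system
\begin{equation}
\left\{
\begin{aligned}
&-\Delta U+(U\cdot\nabla)U+\nabla P=F,\qquad \diver U=0\quad\text{in }\Omega,\\
&U\big|_{\partial\Omega}=B,\qquad E:=\int_\Omega|\nabla U|^2<\infty,
\end{aligned}
\right.
\tag{1.1}
\end{equation}
in which $B\in\RR^n\setminus\{0\}$ and the force $F\in L^2(\Omega)$ has bounded support. By a $D$-solution we mean a distributional solution such that $U\in H^1$ and $P\in L^2$ on each bounded part of $\Omega$. Formal multiplication by $U-B$ gives the energy equality
\begin{equation}
\int_\Omega|\nabla U|^2=\int_\Omega F\cdot(U-B).
\tag{1.2}
\end{equation}
For $F=0$ this is the Liouville property $U\equiv B$. The formal computation ignores the flux of energy through large spheres, which the condition $E<\infty$ does not control. Our problem is to decide whether this flux vanishes.

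When the boundary is compact, the answer follows from the theory of the wake. In three dimensions, Babenko \cite{Babenko} showed that the solutions of Leray \cite{Leray} with a nonzero limit at infinity decay like the Oseen fundamental solution. Sazonov \cite{Sazonov} proved the planar counterpart for solutions that converge uniformly to a nonzero vector. Uniform convergence of planar $D$-solutions is due to Korobkov, Pileckas, and Russo \cite{KPR}, after the work of Gilbarg and Weinberger \cite{GW}. In these cases no energy comes from infinity; see \cite{Galdi}. The wake estimates use the Oseen operator on a full neighborhood of infinity.

Much less is known when the boundary is noncompact. Heywood \cite{Heywood} discovered that the usual data may then fail to determine the flow, because a flux between two outlets can be prescribed. For a body moving parallel to a flat wall, Hillairet and Wittwer \cite{HW}, Boeckle and Wittwer \cite{BoW}, and Guo, Wittwer, and Zhou \cite{GWZ} obtained decay and uniqueness results under smallness assumptions. For large solutions in a half-plane, Korobkov and Ren \cite{KR} proved uniform convergence to the boundary velocity. The result closest to ours is that of Sun and Zhang \cite{SZ}, who established the Liouville property in the half-plane for every $B\ne0$. Their proof uses reflection and the Fourier transform along the wall, and therefore needs a straight boundary. We know of no such result for a sector or a curved wall.

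The linearized problem shows that the geometry matters. Put
\[
\Gamma=[0,\infty)\times\{0\},\qquad \SL=\RR^2\setminus\Gamma,\qquad r=\sqrt{x^2+y^2},
\]
and write $\sqrt{x+iy}=\lambda+i\mu$ with $\mu>0$ on $\SL$. With $\nabla^\perp=(-\partial_y,\partial_x)$, define
\begin{equation}
\psi_0=\int_0^\mu(1-e^{-t^2})\dd t,\qquad Z=\nabla^\perp\psi_0 .
\tag{1.3}
\end{equation}
The function $\mu$ is harmonic, $|\nabla\mu|^2=1/(4r)$, and $\mu_x=-\mu/(2r)$. Hence
\[
\Delta\psi_0=\frac{\mu e^{-\mu^2}}{2r},\qquad(-\Delta+\partial_x)\psi_0=\mu_x .
\]
Since $\nabla^\perp\mu=-\nabla\lambda$, it follows that
\begin{equation}
-\Delta Z+\partial_xZ+\nabla\lambda_x=0,\qquad\diver Z=0\quad\text{in }\SL,\qquad Z|_\Gamma=0 .
\tag{1.4}
\end{equation}
The field $Z$ tends to zero at infinity and has Dirichlet integral $\pi/4$; see Lemma 5.1. Homogeneous Oseen flows around a half-line go back to Olmstead and Hector \cite{OH} and Olmstead \cite{Olmstead}. For the nonlinear flow past a half-line at rest, Bichsel and Wittwer \cite{BiW} gave formal and numerical evidence for a solution with broken symmetry.

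We call a locally Lipschitz domain $\Omega$ \emph{admissible} if it coincides, outside some ball, with an epigraph
\[
\{z'+te:\ z'\perp e,\ t>\varphi(z')\},
\]
where $e$ is a unit vector and $\varphi$ is globally Lipschitz. The Lipschitz constant is arbitrary. Planar sectors of opening less than $2\pi$ are admissible, as are domains above periodically or irregularly corrugated Lipschitz graphs. Finitely many obstacles may be removed. We prove three theorems.

\result{Theorem 1.1 (Energy equality in the plane).}
Let $\Omega\subset\RR^2$ be admissible and $B\ne0$. Every $D$-solution of (1.1) satisfies (1.2). In particular, $F=0$ implies that $U\equiv B$ and that $P$ is constant.

\result{Theorem 1.2 (Energy inequality in space).}
Let $\Omega\subset\RR^3$ be admissible and $B\ne0$. Assume that some open circular cone with axis direction $-B$ meets $\partial\Omega$ in a bounded set. Every $D$-solution of (1.1) satisfies
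\[
\int_\Omega|\nabla U|^2\le\int_\Omega F\cdot(U-B).
\]
In particular, $F=0$ implies that $U\equiv B$ and that $P$ is constant.

\result{Theorem 1.3 (Failure in the slit plane).}
Let $\Omega=\SL$, $B=e_1$, and $F=0$. There are $a_0,C>0$ such that, for each $0<a\le a_0$, problem (1.1) has a $D$-solution $U_a$ that tends uniformly to $B$ at infinity and satisfies
\[
\|\nabla(U_a-aZ)\|_{L^2(\SL)}\le Ca^{3/2}.
\]
Its Dirichlet integral is $\frac\pi4a^2+O(a^{5/2})>0$.

\medskip
Thus the range of sectors in Theorem 1.1 is optimal. The flows $U_a$ are driven only by energy arriving from infinity, although the domain is simply connected and has one outlet. Theorem 1.2 includes the half-space with suction or injection at any angle, and every cone that is a Lipschitz epigraph and does not contain $-B$ in its boundary. We do not know whether its cone condition can be removed. Our arguments say nothing about $B=0$.

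After a rotation and the Navier--Stokes scaling we may take $B=e_1$. The perturbation $W=U-e_1$ then solves
\begin{equation}
-\Delta W+\partial_xW+(W\cdot\nabla)W+\nabla P=F,\qquad\diver W=0,\qquad W|_{\partial\Omega}=0 .
\tag{1.5}
\end{equation}
For a Lipschitz function $\eta$ with compact support in $\RR^n$, testing with $\eta W$ gives
\begin{equation}
\int_\Omega\eta|\nabla W|^2-\int_\Omega\eta F\cdot W
=\int_\Omega\Bigl(\tfrac12|W|^2U+PW-\tfrac12\nabla|W|^2\Bigr)\cdot\nabla\eta .
\tag{1.6}
\end{equation}
We outline how the right-hand side is treated in each setting.

\smallskip
\noindent\textit{Planar epigraphs.}
Write $W=(u,v)$, $\omega=v_x-u_y$, and $m=1+u$. Where $m>0$ and $F=0$, the slope $\theta=v/m$ of the streamlines satisfies
\[
\diver(m^2\nabla\theta)=\Delta\omega .
\]
For Euler flows, the corresponding equation for the flow angle was used by Hamel and Nadirashvili \cite{HN}. We pose the dual Dirichlet problem above a smooth graph inside the fluid and estimate it by a Rellich identity, as in the theory of Jerison and Kenig \cite{JK}. This gives $v\in L^4$ there. The component transverse to the stream is also estimated first in the tangential case of \cite{SZ}, by other means. A dual Neumann problem then gives $P\in L^4$, and $u$ is recovered from the transport of the Bernoulli function.

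\smallskip
\noindent\textit{Epigraphs in space.}
The same Neumann argument gives $P\in L^3$ away from the wall. For a conical cutoff, the kinetic energy flux in (1.6) has a favorable sign except on the upstream face. On that face we use a localized form of the perturbation argument by which Babenko's theorem is proved in \cite{Galdi}.

\smallskip
\noindent\textit{The slit plane.}
The gradient of $Z$ decays too slowly for the Hardy inequality to control $\int(W\cdot\nabla)Z\cdot W$. We prove that small solutions obey the stronger bound
\[
\|r^{-3/4}W\|_2\le C\bigl(a+\|\nabla W\|_2\bigr),
\]
where $a$ is the size of a remote force. The main test function is a weighted version of $\nabla^\perp\theta$; a multiplier of this type appears in the work of Guo and Nguyen \cite{GN} on boundary layers. A continuation argument then allows the force to be moved to infinity.

\smallskip
Section 2 contains the estimates common to both dimensions. Theorems 1.1 and 1.2 are proved in Sections 3 and 4, and Theorem 1.3 in Sections 5 and 6. The Rellich estimate is proved in Appendix A.

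\subsection*{Notation}
Points are written $z=(x,y)$ with $x\in\RR$ and $y\in\RR^{n-1}$. The ball of radius $R$ about $z$ is $D_R(z)$, and $D_R=D_R(0)$. We abbreviate the norm of $L^q(A)$ to $\|\cdot\|_{q,A}$ and omit $A$ when it is clear. In the plane, $(a_1,a_2)^\perp=(-a_2,a_1)$ and $\curl V=\partial_xV_2-\partial_yV_1$. We set
\[
s=\frac{2n}{n-1},\qquad s'=\frac{2n}{n+1}.
\]
Fields that vanish on $\partial\Omega$ are extended by zero. In Sections 2--4, constants may depend on the solution unless stated otherwise. In Sections 5 and 6 they are absolute. The standard local estimates for the Stokes and Navier--Stokes systems can be found in \cite{Galdi}.

\section{Basic estimates and integrability of the pressure}
In Sections 2--4, $\Omega$ is admissible and $(W,P)$ is a $D$-solution of (1.5). Let $\widetilde\varphi$ be a mollification of $\varphi$ at scale one. Then $\widetilde\varphi-\varphi$ and all derivatives of $\widetilde\varphi$ are bounded. Put
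\[
\ell(z'+te)=t-\widetilde\varphi(z'),\qquad\Pi_h=\{\ell>h\}.
\]
For large $h$ we have $\Pi_h\subset\Omega$, and the distance from $\Pi_h$ to $\partial\Omega\cup\operatorname{supp}F$ tends to infinity with $h$.

We use one theorem of Korobkov and Ren \cite[Corollary 5]{KR}. If $U$ solves the unforced planar equations in $D_\varrho(z)$, then its oscillation on $D_{\varrho/2}(z)$ is at most $C\|\nabla U\|_{2,D_\varrho(z)}$, with an absolute constant. Averaging over $D_{\varrho/2}(z)$ gives
\begin{equation}
|W(z)|\le C\bigl(\|\nabla W\|_{2,D_\varrho(z)}+\varrho^{-1}\|W\|_{2,D_\varrho(z)}\bigr).
\tag{2.1}
\end{equation}
We combine this with the Hardy inequality as in \cite[Lemma 2.2]{SZ}.

\result{Lemma 2.1}
We have $W/(1+|\ell|)\in L^2(\Omega)$ and $W/(1+|z|)\in L^2(\Omega)$. If $n=3$, then $W\in L^6(\Omega)$. For all large $h$, the solution is smooth on $\overline{\Pi_h}$, both $W$ and $\nabla W$ tend uniformly to zero as $|z|\to\infty$ in $\Pi_h$, and
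\[
D^2W,\ \nabla P\in L^2(\Pi_h).
\]

\step{Proof. Step 1: Hardy bounds.}
The extension of $W$ vanishes on $\{\ell\le-h_0\}$ for some $h_0$. The Hardy inequality on lines parallel to $e$ proves the first assertion. The second follows from $|\ell|\le C(1+|z|)$. For $n=3$, it allows us to apply the Sobolev inequality to radial truncations of $W$ and pass to the limit.

\step{Step 2: decay and second derivatives.}
For $n=2$, use (2.1) with $\varrho=c\,\ell(z)$ and $c$ small. On this disc $\ell$ is comparable to $\varrho$, and the disc leaves every bounded set as $|z|\to\infty$. Thus $W(z)\to0$. In either dimension we conclude that $\|W\|_{H^1(D_1(z))}\to0$ as $|z|\to\infty$ in $\Pi_h$. Interior regularity gives the uniform decay of $W$ and $\nabla W$. Since $U$ is now bounded, the interior Stokes estimate yields
\[
\|D^2W\|_{2,D_{1/2}(z)}+\|\nabla P\|_{2,D_{1/2}(z)}\le C\|\nabla W\|_{2,D_1(z)}.
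\]
We square this and sum over a covering with bounded overlap.\qedbox

\medskip
Choose $h$ so large that Lemma 2.1 holds on $\Pi_{h-1}$ and $|W|\le1/4$ there. Write
\[
\Pi=\Pi_h,\qquad\Sigma=\partial\Pi,\qquad T=\{h<\ell<h+1\},\qquad S=\Omega\cap\{\ell<h+1\},
\]
and let $\nu$ be the outer normal of $\Pi$. Fix a smooth function $\chi$ of $\ell$, with $0\le\chi\le1$, equal to zero for $\ell\le h$ and to one for $\ell\ge h+1$. The lemma and the Sobolev and trace theorems give
\begin{equation}
W\in L^2(S)\cap L^3(S),\qquad\nabla W\in L^4(\Pi),\qquad W,\nabla W\in L^2(\Sigma).
\tag{2.2}
\end{equation}

We need two elementary facts. First, for $\zeta\in C_c^\infty(\RR^n)$,
\begin{equation}
\|\zeta\|_s+\|\zeta\|_{2,\Sigma}+\|\zeta\|_{2,T}\le C\|\nabla\zeta\|_{s'},
\tag{2.3}
\end{equation}
where $C$ depends only on $n$ and the Lipschitz constant of $\varphi$. The first term is the Sobolev inequality. The others follow by integrating $\partial_e(\zeta^2)$ along rays and using H\"older's inequality. Second,
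\begin{equation}
\frac1R\int_{D_R}f^2\longrightarrow0\quad\text{as }R\to\infty,\qquad\text{for every }f\in L^s(\RR^n)+L^2(\RR^n).
\tag{2.4}
\end{equation}
Indeed, this is clear for $f\in L^2$, and the left-hand side is at most $C\|f\|_s^2$, so density applies.

\result{Lemma 2.2}
Let $\phi$ be smooth on $\overline\Pi$, with $\nabla\phi\in H^1(\Pi)$ and $\Delta\phi\in L^{s'}(\Pi)$. Then
\begin{equation}
\|\nabla\phi\|_{s,\Pi}+\|\nabla\phi\|_{2,\Sigma}
\le C\Bigl(\|\Delta\phi\|_{s',\Pi}+\min\bigl\{\|\partial_\nu\phi\|_{2,\Sigma},\|\nabla_\tau\phi\|_{2,\Sigma}\bigr\}\Bigr),
\tag{2.5}
\end{equation}
where $\nabla_\tau$ is the tangential gradient. The constant depends only on $n$ and the Lipschitz constant of $\varphi$.

\smallskip
The proof is in Appendix A. We first apply the lemma to the pressure. For a matrix field $A$, write $(\diver A)_i=\sum_j\partial_jA_{ij}$.

\result{Lemma 2.3}
Suppose that $\nabla P=\diver A+f$ in $\Pi$, where $A$ is antisymmetric and smooth on $\overline\Pi$, and
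\[
A/(1+|z|)\in L^2(\Pi),\qquad A\in L^2(\Sigma),\qquad f\in L^{s'}(\Pi).
\]
Then, after subtraction of a constant, $P\in L^s(\Pi)\cap L^2(S)$.

\step{Proof. Step 1: the dual Neumann problem.}
Take $g\in C_c^\infty(\Pi)$ and $k\in C_c^\infty(\Sigma)$ with $\int_\Pi g+\int_\Sigma k=0$. By the local Poincar\'e and trace inequalities and the Riesz representation theorem, there is $\phi$ with $\nabla\phi\in L^2(\Pi)$ such that
\[
\int_\Pi\nabla\phi\cdot\nabla\zeta=\int_\Pi g\zeta+\int_\Sigma k\zeta\qquad\text{whenever }\nabla\zeta\in L^2(\Pi).
\]
Thus $-\Delta\phi=g$ and $\partial_\nu\phi=k$. The surface $\Sigma$ is uniformly smooth, so local elliptic estimates show that $\phi$ is smooth and $D^2\phi\in L^2(\Pi)$. Choosing $\zeta=P$ and using antisymmetry, we find
\[
\int_\Pi gP+\int_\Sigma kP=\int_\Sigma(A\nu)\cdot\nabla\phi+\int_\Pi f\cdot\nabla\phi .
\]
There is no contribution from infinity, because $R^{-1}\int_{\Pi\cap\{R<|z|<2R\}}|A||\nabla\phi|\to0$. By Lemma 2.2, the right-hand side is at most $C(\|g\|_{s'}+\|k\|_2)$ in absolute value.

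The Hahn--Banach theorem provides $(P_1,P_2)\in L^s(\Pi)\times L^2(\Sigma)$ representing this functional. The pair $(P-P_1,P|_\Sigma-P_2)$ annihilates all pairs $(g,k)$ with total integral zero, so both entries equal the same constant. After subtracting it, we have $P\in L^s(\Pi)\cap L^2(\Sigma)$. Since $\nabla P\in L^2(\Pi)$, also $P\in L^2(T)$.

\step{Step 2: the layer along the wall.}
Partition $e^\perp$ into unit cubes $Q'$. Outside a bounded set, $S$ is tiled by the uniformly Lipschitz cells
\[
Q=\{z'+te:\ z'\in Q',\ \varphi(z')<t<\widetilde\varphi(z')+h+1\}.
\]
In these cells $\nabla P=\diver(\nabla W-W\otimes U)$. The Ne\v cas inequality gives constants $c_Q$ with
\[
\|P-c_Q\|_{2,Q}\le C\|\nabla W-W\otimes U\|_{2,Q}\le C\|W\|_{H^1(Q)} .
\]
Moreover, $|c_Q|\le\|P-c_Q\|_{2,Q}+\|P\|_{2,Q\cap T}$, since $Q\cap T$ has measure one. Summing the squares and using (2.2) proves $P\in L^2(S)$.\qedbox

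\section{Planar epigraphs: the energy equality}
Let $n=2$, so that $s=4$ and $s'=4/3$. Recall that $m=1+u$ and $\theta=v/m$. Incompressibility gives the kinematic identities
\begin{equation}
(U\cdot\nabla)W=m^2\nabla^\perp\theta,\qquad\Delta W=\nabla^\perp\omega,\qquad\diver(m^2\nabla\theta)=U\cdot\nabla\omega .
\tag{3.1}
\end{equation}
For instance, $mu_x+vu_y=-mv_y+vm_y=-m^2\theta_y$. The third identity is the curl of the first. In $\Pi$ the momentum equation therefore reads
\begin{equation}
\nabla P=\nabla^\perp\omega-m^2\nabla^\perp\theta=\nabla^\perp(\omega-mv)+2v\nabla^\perp u .
\tag{3.2}
\end{equation}

\result{Lemma 3.1}
If $h$ is large enough, then $v\in L^4(\Pi)$ and, after subtraction of a constant, $P\in L^4(\Pi)\cap L^2(S)$.

\step{Proof. Step 1: the dual Dirichlet problem.}
Let $g\in C_c^\infty(\Pi)$. Solve
\[
-\diver(m^2\nabla\phi)=g
\]
in the completion of $C_c^\infty(\Pi)$ for the Dirichlet norm. This is possible by the Hardy inequality and the Lax--Milgram theorem. The coefficient $m$ is smooth, lies in $[3/4,5/4]$, and has bounded gradient. Local elliptic estimates show that $\phi$ is smooth on $\overline\Pi$ and $\nabla\phi\in H^1(\Pi)\subset L^4(\Pi)$. From
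\[
\Delta\phi=-m^{-2}g-2m^{-1}\nabla u\cdot\nabla\phi
\]
we obtain
\[
\|\Delta\phi\|_{4/3}\le2\|g\|_{4/3}+3\|\nabla u\|_{2,\Pi}\|\nabla\phi\|_4 .
\]
Apply Lemma 2.2 with $\nabla_\tau\phi=0$. Its constant does not depend on $h$, whereas $\|\nabla u\|_{2,\Pi_h}\to0$ as $h\to\infty$. For large $h$ we can absorb the last term and conclude that
\begin{equation}
\|\Delta\phi\|_{4/3}+\|\nabla\phi\|_{2,\Sigma}\le C\|g\|_{4/3}.
\tag{3.3}
\end{equation}

\step{Step 2: the transverse velocity.}
By (3.2), the field $m^2\nabla\theta-\nabla\omega\in L^2(\Pi)$ is divergence-free, and hence orthogonal to $\nabla\phi$. Two applications of Green's formula give
\[
\begin{aligned}
\int_\Pi\theta g
&=\int_\Pi\nabla\omega\cdot\nabla\phi-\int_\Sigma m^2\theta\,\partial_\nu\phi\\
&=-\int_\Pi\omega\Delta\phi+\int_\Sigma(\omega-mv)\,\partial_\nu\phi .
\end{aligned}
\]
The terms at infinity vanish because $\omega$, $\theta/(1+|z|)$, and $\nabla\phi$ are square integrable. By (2.2) and (3.3), the last line is bounded by $C\|g\|_{4/3}$. Hence $\theta$ and $v$ belong to $L^4(\Pi)$.

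\step{Step 3: the pressure.}
Now $2v\nabla^\perp u\in L^{4/3}(\Pi)$. In view of (3.2), Lemma 2.3 applies with $A_{21}=-A_{12}=\omega-mv$.\qedbox

\medskip
With this normalization, introduce the Bernoulli function
\[
\Phi=P+u+\tfrac12|W|^2 .
\]
The momentum equation takes the form
\begin{equation}
\nabla\Phi=\nabla^\perp\omega-\omega U^\perp+F,\qquad\text{so that}\qquad U\cdot\nabla\Phi=U\cdot\nabla^\perp\omega+U\cdot F .
\tag{3.4}
\end{equation}
Since $F=0$ in $\Pi$, we have $\nabla\Phi\in L^2(\Pi)$. Also $\Phi\in L^2(T)$.

\result{Lemma 3.2}
As $R\to\infty$,
\[
\frac1R\int_{\Pi\cap\{|x|<R\}}\Phi^2\longrightarrow0 .
\]

\step{Proof. Step 1: a transport inequality.}
For $0<\sigma<\tau\le\infty$, define an even function $H$ by
\[
H(0)=H'(0)=0,\qquad H''(t)=\mathbf 1_{\{\sigma<|t|<\tau\}}.
\]
Then $(H')^2\le2H$ and $|H'(t)|\le\min\{|t|,\tau\}$. Below, $H$ and its derivatives are evaluated at $\Phi$. Outside a bounded set we have $|\Phi-P|\le\sigma/2$, and hence $H\le C_\sigma P^4$. Thus $H\in L^1(\Pi)$ and $H'\in L^2(\Pi)$, which justifies the following integrations by parts at infinity.

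Let $\gamma=\gamma(x)$ be Lipschitz and nonincreasing, with $0\le\gamma\le1$. Multiply the second equation in (3.4) by $\chi\gamma H'$ and integrate. We obtain
\[
\int\chi m|\gamma'|H=\int\gamma H\,U\cdot\nabla\chi-\int\omega\curl(\chi\gamma H'U).
\]
Expand the curl. The term containing $\gamma'$ is bounded by $\frac14\int\chi|\gamma'|H+C\int|\gamma'|\omega^2$. Since $m\ge3/4$, it follows that
\begin{equation}
\int\chi|\gamma'|H\le C\int\Bigl(|\gamma'|\omega^2+|\nabla\chi|\bigl(H+|H'\omega|\bigr)+\chi H''|\omega||\nabla\Phi|+\chi|H'|\omega^2\Bigr).
\tag{3.5}
\end{equation}

\step{Step 2: small and large values of $\Phi$.}
Take $\tau<\infty$, and let $\gamma$ decrease linearly from one to zero on $[-R,R]$. Set
\[
\varepsilon(\tau)=\int_T\min\{|\Phi|,\tau\}\bigl(|\Phi|+|\omega|\bigr)
+\int_{\Pi\cap\{0<|\Phi|<\tau\}}|\omega||\nabla\Phi|+\tau\int_\Pi\omega^2 .
\]
Dominated convergence gives $\varepsilon(\tau)\to0$ as $\tau\downarrow0$. Letting $\sigma\downarrow0$ in (3.5), we get
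\[
\frac1R\int_{\{|x|<R,\ |\Phi|\le\tau\}}\chi\Phi^2\le\frac CR+C\varepsilon(\tau).
\]
The function $\Phi^2$ is integrable on $T$. It is also integrable on $\Pi\cap\{|\Phi|>\tau\}$, where it is bounded by $C_\tau P^4$ outside a bounded set. The upper limit of the quantity in the lemma is therefore at most $C\varepsilon(\tau)$, for every $\tau>0$.\qedbox

\step{\textbf{Proof of Theorem 1.1.}}
We have $u(1+u/2)=\Phi-P-v^2/2$. Wherever $|W|\le1/4$, this implies
\begin{equation}
|W|\le C\bigl(|\Phi|+|P|+|v|\bigr).
\tag{3.6}
\end{equation}
Lemmas 3.1 and 3.2, together with (2.2) and (2.4), now give
\[
\frac1R\int_{\Omega\cap D_{2R}}\bigl(|W|^2+|W|^3+P^2+|\nabla W|^2\bigr)\longrightarrow0 .
\]
In (1.6), take a cutoff equal to one on $D_R$ and supported in $D_{2R}$, with $|\nabla\eta|\le C/R$. The right-hand side tends to zero, which proves (1.2). If $F=0$, then $E=0$. The boundary condition gives $W=0$, and the equation gives $\nabla P=0$.\qedbox

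\section{Epigraphs in space: the energy inequality}
Let $n=3$, so that $s=3$ and $s'=3/2$. Define
\[
A_{ij}=\partial_jW_i-\partial_iW_j-W_i\delta_{j1}+W_j\delta_{i1},\qquad f=-(W\cdot\nabla)W .
\]
Then $\diver A=\Delta W-\partial_xW$, and $f\in L^{3/2}$ because $W\in L^6$. By (1.5) and Lemma 2.3, we can normalize the pressure so that
\begin{equation}
P\in L^3(\Pi)\cap L^2(S).
\tag{4.1}
\end{equation}
After a translation, the cone in Theorem 1.2 is $\KK=\{x<-\Lambda|y|\}$ with $\Lambda>0$. Put $\KK_b=\KK-be_1$. The distance from $\KK_b$ to $\partial\Omega$ tends to infinity with $b$, while $S$ lies within a bounded distance of $\partial\Omega$. For large $b$, the cone $\KK_b$ is therefore either disjoint from $\Omega$ or contained in $\Omega\setminus S$.

\result{Lemma 4.1}
For large $b$, we have $W\in L^3(\Omega\cap\KK_b)$.

\step{Proof. Step 1: the Oseen kernel.}
We may assume that $\KK_b\subset\Omega\setminus S$. The Oseen fundamental tensor satisfies \cite[Section VII.3]{Galdi}
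\begin{equation}
|\OO(z)|\le\frac C{|z|\,(1+|z|-x)} .
\tag{4.2}
\end{equation}
Since $|y|^2\le2|z|(|z|-x)$, for every $\varrho>0$ we have
\[
\{|\OO|>\varrho^{-2}\}\subset\{|x|\le C\varrho^2,\ |y|\le C\varrho\}.
\]
This set has volume at most $C\varrho^4$. Hence $\OO$ belongs to weak $L^2$, and convolution with $\OO$ maps $L^{6/5}$ to $L^3$ and $L^{3/2}$ to $L^6$.

For $\varrho\ge1$, the same set is covered by $C\varrho$ balls of radius $\varrho$. Each such ball meets any translate of $-T$ in volume at most $C\varrho^2$. Summing over dyadic $\varrho$, and using $\OO\in L^2_{\rm loc}$, we obtain
\[
\sup_z\int_T|\OO(z-w)|^2\dd w<\infty .
\]
By density, $\OO*g$ is bounded and tends to zero at infinity for every $g\in L^2(T)$.

Finally, the Riesz potential $Ig=|z|^{-2}*g$ maps $L^{3/2}$ to $L^3$. It also maps $L^2(T)$ to $L^3$. This follows by duality from (2.3) and the $L^{3/2}$ boundedness of $\nabla I$.

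\step{Step 2: a representation formula.}
The field $V=\chi W$ satisfies, on $\RR^3$,
\[
-\Delta V+\partial_xV+\nabla(\chi P)=g-(V\cdot\nabla)W,\qquad\diver V=k .
\]
Here $g$ and $k$ collect the terms with derivatives of $\chi$. They belong to $L^2(T)$ by (2.2) and (4.1). We claim that
\begin{equation}
V=\OO*\bigl(g-(V\cdot\nabla)W\bigr)+\nabla\Delta^{-1}k .
\tag{4.3}
\end{equation}
The right-hand side is well defined by Step 1, since $|\nabla\Delta^{-1}k|\le CI|k|$. The difference of the two sides is divergence-free and is annihilated by $\curl(-\Delta+\partial_x)$, hence by $\Delta(-\Delta+\partial_x)$. Its Fourier transform is supported at the origin, so it is a polynomial. It is also the sum of a function in $L^3+L^6$ and a bounded function tending to zero. It therefore vanishes.

\step{Step 3: restriction to the cone.}
If $z\in\KK_b$ and $w\notin\KK_b$, then $w-z\notin\KK$, because $\KK$ is a convex cone. For such points (4.2) gives $|\OO(z-w)|\le C|z-w|^{-2}$. On $\KK_b$, formula (4.3) becomes
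\[
W=W_0+\mathcal LW,\qquad\mathcal LY=-\OO*\bigl(\mathbf 1_{\KK_b}(Y\cdot\nabla)W\bigr),
\]
with
\[
|W_0|\le CI\bigl(|g|+|k|+|V||\nabla W|\bigr)\in L^3 .
\]
By Step 1, the norm of $\mathcal L$ on $L^3(\KK_b)$ and on $L^6(\KK_b)$ is at most $C\|\nabla W\|_{2,\KK_b}$. This is less than $1/2$ for large $b$. Since $W\in L^6$, we have $W=\sum_{j\ge0}\mathcal L^jW_0$ in $L^6(\KK_b)$. The same series converges in $L^3(\KK_b)$.\qedbox

\step{\textbf{Proof of Theorem 1.2.}}
Let $\alpha$ increase linearly from zero to one on $[-3,-2]$, and let $\beta$ decrease linearly from one to zero on $[1,2]$. Extend both by constants. For large $R>b$, use (1.6) with
\[
\eta=\alpha\Bigl(\frac xR\Bigr)\,\beta\Bigl(\frac{x+5\Lambda|y|}R\Bigr).
\]
This function equals one on $D_{cR}$, and its support lies in $\{-3R\le x\le2R,\ \Lambda|y|\le R\}$. By (2.2) and (4.1), the layer $S$ contributes $O(1/R)$ to the right-hand side of (1.6).

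Consider $\Omega\setminus S$. The terms containing $\alpha'$ are supported in $\KK_b$, and their integral is bounded by
\[
\frac CR\int_{\Omega\cap\KK_b\cap D_{CR}}\bigl(|W|^2+P^2+|\nabla W|^2\bigr).
\]
This tends to zero by Lemma 4.1, (4.1), and (2.4). On the support of the terms containing $\beta'$, uniform decay of $W$ gives $U\cdot\nabla(x+5\Lambda|y|)\ge1/2$ for large $R$. These terms are pointwise at most
\[
\frac{\alpha|\beta'|}R\Bigl(-\tfrac14|W|^2+C|W|\bigl(|P|+|\nabla W|\bigr)\Bigr)
\le\frac CR\bigl(P^2+|\nabla W|^2\bigr)\mathbf 1_{D_{CR}} .
\]
The integral of the last expression also tends to zero. Thus $E\le\int_\Omega F\cdot W$, and the Liouville statement follows as before.\qedbox

\section{The slit plane: weighted estimates}
Let $d(z)=\operatorname{dist}(z,\Gamma)$, and let $\VV$ be the completion, for the norm $\|\nabla\cdot\|_2$, of the divergence-free fields in $C_c^\infty(\SL)$. Define $\VV_L$ in the same way on $\SL\cap D_L$. For a function $f$ with finite Dirichlet integral that vanishes on both sides of $\Gamma$,
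\begin{equation}
\|f/r\|_2\le2\|\nabla f\|_2,\qquad\|f/d\|_2\le C\|\nabla f\|_2 .
\tag{5.1}
\end{equation}
The first inequality is the Poincar\'e inequality on the angular interval $(0,2\pi)$. It gives the second on $\{x<0\}$, and the Hardy inequality in $y$ gives it on $\{x>0\}$.

\subsection{Truncation of the Oseen solution}
Fix a smooth function $0\le\kappa\le1$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. For $R\ge16$, set
\[
Z_R=\nabla^\perp\bigl(\kappa(r/R)\psi_0\bigr),\qquad
G_R=-\Delta Z_R+\partial_xZ_R+\nabla\bigl(\kappa(r/R)\lambda_x\bigr).
\]

\result{Lemma 5.1}
We have $Z_R\in\VV_L$ for $L>2R$, and $Z_R\to Z$ in $\VV$ as $R\to\infty$. Moreover, $\|\nabla Z\|_2^2=\pi/4$, and
\begin{equation}
|\nabla Z_R|\le C\bigl(r^{-3/2}+d^{-2}\bigr),\qquad|G_R|\le CR^{-3/2}\mathbf 1_{\{R\le r\le2R\}} .
\tag{5.2}
\end{equation}

\step{Proof.}
We use $r=\lambda^2+\mu^2$, $\dd x\dd y=4r\dd\lambda\dd\mu$, $d\asymp\mu\sqrt r$, and $|D^j\mu|\le Cr^{1/2-j}$ for $j\le2$. By (1.3),
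\[
\begin{gathered}
|\psi_0|\le\min\{\mu,\mu^3\},\qquad|\nabla\psi_0|\le Cr^{-1/2}\min\{1,\mu^2\},\\
|D^2\psi_0|\le Cr^{-3/2}\min\{1,\mu^2\}+Cr^{-1}\mu e^{-\mu^2}.
\end{gathered}
\]
The last term is at most $Cd^{-2}$, and
\[
\int_\SL\Bigl(\frac{\mu e^{-\mu^2}}{2r}\Bigr)^2
=\int_0^\infty\!\!\int_\RR\frac{\mu^2e^{-2\mu^2}}{\lambda^2+\mu^2}\dd\lambda\dd\mu=\frac\pi4 .
\]
Thus $D^2\psi_0\in L^2$. The functions $\psi_0/d^2$ and $\nabla\psi_0/d$ are $O(r^{-1/2})$, so they are square integrable on bounded sets. Cutting off near $\Gamma$ shows that $\kappa(r/R)\psi_0\in H_0^2(\SL\cap D_L)$, whence $Z_R\in\VV_L$.

Every term of $\nabla Z_R$ or $G_R$ in which $\kappa(r/R)$ is differentiated is $O(R^{-3/2})$ and is supported in $R\le r\le2R$. By (1.4), $G_R$ has no other terms. This proves (5.2) and the convergence $Z_R\to Z$. Finally, $\|\nabla Z\|_2=\|\curl Z\|_2$ for $Z\in\VV$, and the latter norm was computed above.\qedbox

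\subsection{An a priori estimate for small solutions}
For $W\in\VV$, put
\[
\NN_R(W)=\|\nabla W\|_2+\sup_{|z|\le4R}\|W\|_{2,D_1(z)} .
\]

\result{Lemma 5.2}
There are absolute constants $\delta_0,C>0$ with the following property. Let $R\ge16$ and $a\ge0$, and let $W\in\VV$ be a weak solution of (1.5) in $\SL$ with $F=aG_R$. If $a+\NN_R(W)\le\delta_0$, then
\begin{equation}
\|r^{-3/4}W\|_2+\NN_R(W)\le CM,\qquad M:=a+\|\nabla W\|_2 .
\tag{5.3}
\end{equation}

\step{Proof. Step 1: local estimates.}
The solution is smooth up to each side of $\Gamma\setminus\{0\}$. If $|z|<R/2$ or $|z|>3R$, the force vanishes on $D_{d(z)/4}(z)$. By (2.1) and (5.1), $|W(z)|\le C\delta_0$ at such points, and $W\to0$ at infinity. For $R/2\le|z|\le3R$, the same bound follows from the definition of $\NN_R$ and local regularity on discs and half-discs of unit size. We take $\delta_0$ so small that $|W|\le1/10$. Then $\theta=v/m$ is defined everywhere, and $\|\nabla\theta\|_2+\|\theta/r\|_2\le CM$.

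For $\varrho\ge1$, let
\[
A_\varrho=\SL\cap\{\varrho<r<2\varrho\},\qquad A_\varrho^*=\SL\cap\{\varrho/2<r<4\varrho\}.
\]
By (3.1), $|(U\cdot\nabla)W|\le C|\nabla\theta|$. The scaled Stokes estimates, in the interior and at the flat boundary, give
\begin{equation}
\int_{A_\varrho}\bigl(|D^2W|^2+|\nabla P|^2\bigr)\le C\int_{A_\varrho^*}\bigl(|\nabla\theta|^2+|F|^2+\varrho^{-2}|\nabla W|^2\bigr).
\tag{5.4}
\end{equation}
In particular, $D^2W$ and $\nabla P$ are square integrable on $\{r>1\}$. The Ladyzhenskaya inequality reads
\begin{equation}
\int_{A_\varrho}|\nabla W|^4\le CM^2\int_{A_\varrho}\bigl(|D^2W|^2+\varrho^{-2}|\nabla W|^2\bigr).
\tag{5.5}
\end{equation}

\step{Step 2: a weighted estimate for the slope.}
For $K\ge1$, introduce the bounded weight
\[
\rho=\bigl(1-\kappa(r)\bigr)^2\Bigl(\frac{Kr}{K+r}\Bigr)^{2/3},\qquad\text{and put}\qquad X=\|\nabla(\sqrt\rho\,\theta)\|_2<\infty .
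\]
Uniformly in $K$, we have $|\nabla\rho|+r|\Delta\rho|\le C$ and $\sup_{A_\varrho^*}\rho\le C(1+\inf_{A_\varrho^*}\rho)$. For $r\ge2$ we also have $|\nabla\sqrt\rho|\le\sqrt\rho/(3r)$. Hence (5.1) gives
\begin{equation}
\|\sqrt\rho\,\theta/r\|_2\le2X,\qquad\|\theta\nabla\sqrt\rho\|_2^2\le\tfrac49X^2+CM^2,\qquad\|\sqrt\rho\,\nabla\theta\|_2\le C(X+M).
\tag{5.6}
\end{equation}
By (5.2), $\int r^{2/3}|F|^2\le Ca^2$. Summing (5.4) and (5.5) over dyadic $\varrho$ with the weight $\sup_{A_\varrho}\rho$, we obtain
\begin{equation}
\int\rho|\nabla W|^4\le CM^2(X+M)^2 .
\tag{5.7}
\end{equation}

Test the momentum equation $m^2\nabla^\perp\theta+\nabla P=\nabla^\perp\omega+F$ with $\nabla^\perp(\rho\theta)$. On $\Gamma$ we have $v=v_x=0$ and $v_y=-u_x=0$, so both $\rho\theta$ and its gradient vanish there. The terms at infinity vanish because $\rho$ is bounded and $\theta/r\in L^2$. We get
\begin{equation}
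\int m^2\nabla\theta\cdot\nabla(\rho\theta)=-\int\omega\,\Delta(\rho\theta)+\int F\cdot\nabla^\perp(\rho\theta).
\tag{5.8}
\end{equation}
Since $\nabla\theta\cdot\nabla(\rho\theta)=|\nabla(\sqrt\rho\,\theta)|^2-\theta^2|\nabla\sqrt\rho|^2$, the left-hand side is at least
\[
\Bigl(\frac{81}{100}-\frac{121}{100}\cdot\frac49\Bigr)X^2-CM^2\ge\frac14X^2-CM^2 .
\]
By (5.6), the force term is at most $Ca(X+M)$. The terms of $\int\omega\Delta(\rho\theta)$ in which $\rho$ is differentiated are bounded by $CM^2$.

For the remaining term, (3.1) gives
\[
\Delta\theta=m^{-2}U\cdot\nabla\omega-2m^{-1}\nabla u\cdot\nabla\theta,\qquad U\cdot\nabla(m^{-2})=2m^{-1}\theta_y .
\]
The field $U$ is divergence-free and tangent to $\Gamma$. An integration by parts therefore yields
\[
\int\rho\,\omega\Delta\theta=-\frac12\int\frac{\omega^2}{m^2}\,U\cdot\nabla\rho-\int\frac\rho m\bigl(\omega^2\theta_y+2\omega\nabla u\cdot\nabla\theta\bigr).
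\]
By (5.6) and (5.7), this is at most $CM^2+CM(X+M)^2$ in absolute value. Thus (5.8) implies
\[
X^2\le CM(X+M)+CM(X+M)^2 .
\]
Since $M\le\delta_0$, a further reduction of $\delta_0$ gives $X\le CM$. Letting $K\to\infty$ and using (5.4), we arrive at
\begin{equation}
\int_{r>1}\Bigl(r^{2/3}\bigl(|\nabla\theta|^2+|D^2W|^2+|\nabla P|^2\bigr)+r^{-4/3}\theta^2\Bigr)\le CM^2 .
\tag{5.9}
\end{equation}

\step{Step 3: the pressure and the traces.}
Let $P_j$ be the mean of $P$ over $A_{2^j}$, $j\ge0$. The Poincar\'e inequality and (5.9) show that
\[
\sum_j2^{2j/3}|P_{j+1}-P_j|^2\le CM^2 .
\]
Hence $P_j$ converges, and we normalize its limit to be zero. Young's inequality for sequences gives $\sum_j2^{2j/3}P_j^2\le CM^2$, and consequently $\int_{r>1}r^{-4/3}P^2\le CM^2$.

Denote by $\Gamma_\varrho$ the two sides of the slit in $\partial A_\varrho$. Scaling the Sobolev and trace inequalities gives
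\[
\begin{aligned}
\|f\|_{6,A_\varrho}^2+\varrho^{-1/3}\|f\|_{2,\Gamma_\varrho}^2&\le C\bigl(\varrho^{2/3}\|\nabla f\|_{2,A_\varrho}^2+\varrho^{-4/3}\|f\|_{2,A_\varrho}^2\bigr),\\
\|f\|_{2,\Gamma_\varrho}^2&\le C\|f\|_{2,A_\varrho}\bigl(\|\nabla f\|_{2,A_\varrho}+\varrho^{-1}\|f\|_{2,A_\varrho}\bigr).
\end{aligned}
\]
Apply the first inequality to $P$ and $\theta$, and the second to $\omega$. After summation,
\begin{equation}
\|P\|_{6,\{r>1\}}+\|v\|_{6,\{r>1\}}\le CM,\qquad
\int_{\Gamma\cap\{r>1\}}\bigl(r^{-1/3}P^2+r^{1/3}\omega^2\bigr)\le CM^2 .
\tag{5.10}
\end{equation}
Integrals over $\Gamma$ include both sides. In particular, $\int_{\Gamma\cap\{r>1\}}|P\omega|\le CM^2$.

\step{Step 4: the Bernoulli function.}
We repeat Step 1 of the proof of Lemma 3.2 with $\tau=\infty$ and $\chi=1-\kappa(r)$. Now $H\le C_\sigma P^6$ outside a bounded set, so
\[
Q:=\sup_{j\in\mathbb Z}\int_{\{j<x<j+1\}}\chi H<\infty .
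\]
Let $\gamma$ decrease linearly from one to zero on $[j,j+1]$. The transport term has no boundary contribution, since $U=e_1$ on $\Gamma$. The viscous term and the force add
\[
C\int_\Gamma\chi|H'\omega|+C\int\chi|H'||F|
\]
to the right-hand side of (3.5).

On $\Gamma$ we have $|H'|\le|\Phi|=|P|$, so the first new term is at most $CM^2$. The support of $F$ meets at most $CR$ unit strips, and $\|F\|_2\le CaR^{-1/2}$. The second new term is therefore at most $Ca\sqrt Q$. For the original terms of (3.5), the bounds (3.4), (5.1), (5.9), and (5.10) give
\[
\|\Phi\|_{2,A_1}+\|\nabla\Phi\|_{2,\{r>1\}}\le CM,\qquad
\int_{r>1}|\Phi|\omega^2\le C\|\omega\|_2^2+\|P\|_{6,\{r>1\}}\|\omega\|_{12/5,\{r>1\}}^2\le CM^2 .
\]
Thus $Q\le CM^2+Ca\sqrt Q$, and so $Q\le CM^2$. Letting $\sigma\downarrow0$, we obtain
\begin{equation}
\sup_{j\in\mathbb Z}\int_{\{j<x<j+1,\ r>2\}}\Phi^2\le CM^2 .
\tag{5.11}
\end{equation}

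\step{Step 5: conclusion.}
On $\{r>2\}$ use (3.6). The contribution of $\Phi$ to $\int r^{-3/2}|W|^2$ is at most $CM^2\sum_j(1+|j|)^{-3/2}$, by (5.11). The contributions of $P$ and $v$ are at most $CM^2$, by (5.10) and because $r^{-3/2}\in L^{3/2}(\{r>2\})$. The same two estimates bound the $L^2$ norm of $W$ on the part of any unit disc lying in $\{r>2\}$. On $\{r\le2\}$, both bounds follow from (5.1). This proves (5.3).\qedbox

\section{The slit plane: continuation and existence}
We solve the problem with force $aG_R$ on $\SL\cap D_L$, then let $L\to\infty$, and finally let $R\to\infty$. Lemma 5.2 is applied only after the first limit. Put $\delta=\delta_0/2$ and let $0<a\le a_0\le\delta$, where the absolute constant $a_0$ will be fixed below.

\step{\textbf{Proof of Theorem 1.3.} Step 1: bounded domains.}
Fix $R\ge16$ and $L>8R$. For $0\le t\le a$, we seek $W\in\VV_L$ such that
\begin{equation}
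\int\nabla W:\nabla\phi=\int\bigl((e_1+W)\cdot\nabla\bigr)\phi\cdot W+t\int G_R\cdot\phi\qquad\text{for all }\phi\in\VV_L .
\tag{6.1}
\end{equation}
This is a fixed point problem for a compact map, since $\VV_L$ embeds compactly in $L^4$. Testing with $W$ gives $\|\nabla W\|_2\le2t\|rG_R\|_2$. The same bound holds if the right-hand side of (6.1) is multiplied by a number in $[0,1]$. Hence the Leray--Schauder degree on a large ball is one, and $W=0$ is the only solution at $t=0$. By the continuation theorem \cite{LS}, there is a connected set $\mathcal C_L\subset[0,a]\times\VV_L$ of solutions that contains $(0,0)$ and meets $\{t=a\}$.

Subtract from (6.1) the linear equation for $tZ_R$, and test with $W-tZ_R\in\VV_L$. The force cancels, and we obtain
\begin{equation}
\|\nabla(W-tZ_R)\|_2^2=-t\int(W\cdot\nabla)Z_R\cdot W .
\tag{6.2}
\end{equation}

\step{Step 2: improvement of the smallness bound.}
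Let $(t_k,W_k)$ solve (6.1) with $L=L_k\to\infty$, and assume that $\NN_R(W_k)\le\delta$. Along a subsequence, $t_k\to t$, and $W_k\to W$ weakly in $\VV$ and strongly in $L^4$ on bounded sets. The limit solves (1.5) in $\SL$ with $F=tG_R$, and $t+\NN_R(W)\le\delta_0$.

Since $\nabla Z_R\in L^2$ has bounded support, the right-hand side of (6.2) converges. By (5.1), (5.2), and Lemma 5.2,
\[
\lim_{k\to\infty}\|\nabla(W_k-t_kZ_R)\|_2^2\le Ct\int\bigl(r^{-3/2}+d^{-2}\bigr)|W|^2\le Ct\bigl(t+\|\nabla W\|_2\bigr)^2 .
\]
Lower semicontinuity and the uniform bound on $\|\nabla Z_R\|_2$ give
\[
\|\nabla W\|_2\le Ct+C\sqrt t\,\bigl(t+\|\nabla W\|_2\bigr).
\]
For small $a_0$ this implies $\|\nabla W\|_2\le Ct$. Therefore
\begin{equation}
\|\nabla(W-tZ_R)\|_2\le\lim_{k\to\infty}\|\nabla(W_k-t_kZ_R)\|_2\le Ct^{3/2}.
\tag{6.3}
\end{equation}
In particular, $\limsup_k\|\nabla W_k\|_2\le Ca$. The second term of $\NN_R(W_k)$ converges to that of $\NN_R(W)$, which is at most $Ca$ by (5.3). We fix $a_0$, independently of $R$, so small that along the subsequence
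\begin{equation}
\limsup_{k\to\infty}\NN_R(W_k)\le Ca_0<\delta .
\tag{6.4}
\end{equation}

\step{Step 3: removal of the outer boundary.}
For all large $L$, the set $\mathcal C_L$ contains no point with $\NN_R(W)=\delta$. Otherwise a sequence of such points would contradict (6.4). The functional $\NN_R$ is continuous on $\VV_L$, and $\mathcal C_L$ is connected and contains $(0,0)$. Hence $\NN_R<\delta$ on all of $\mathcal C_L$.

Apply Step 2 to points of $\mathcal C_L$ with $t=a$. We obtain a solution $W^R\in\VV$ of (1.5) with $F=aG_R$, and (6.3) gives
\[
\|\nabla(W^R-aZ_R)\|_2\le Ca^{3/2}.
\]

\step{Step 4: removal of the force.}
Along a sequence $R\to\infty$, the fields $W^R$ converge to some $W_a$, weakly in $\VV$ and strongly in $L^4$ on bounded sets. The support of $G_R$ leaves every bounded set, so $W_a$ is a weak solution with $F=0$. Its pressure is square integrable on each slit disc, because a slit disc is a finite union of overlapping Lipschitz domains. Lemma 5.1 and lower semicontinuity give
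\[
\|\nabla(W_a-aZ)\|_2\le Ca^{3/2}.
\]
By (2.1) and (5.1), $W_a$ tends uniformly to zero at infinity. Set $U_a=e_1+W_a$. Since $\|\nabla Z\|_2^2=\pi/4$, its Dirichlet integral is $\frac\pi4a^2+O(a^{5/2})$, which is positive after a last reduction of $a_0$.\qedbox

\appendix
\section{A Rellich estimate above a Lipschitz graph}
All constants in this appendix depend only on $n$ and the Lipschitz constant of $\varphi$. The assumption $\nabla\phi\in H^1(\Pi)$ makes both norms on the left of (2.5) finite.

\step{\textbf{Proof of Lemma 2.2.} Step 1: the interior norm.}
Extend $\nabla\phi$ by zero to a field $Y\in L^2(\RR^n)\cap L^s(\RR^n)$. If $\mathrm d\varsigma$ denotes surface measure on $\Sigma$, then
\[
\diver Y=\mathbf 1_\Pi\Delta\phi-\partial_\nu\phi\dd\varsigma,\qquad
\partial_iY_j-\partial_jY_i=(\nu_j\partial_i\phi-\nu_i\partial_j\phi)\dd\varsigma .
\]
By (2.3), the action of each of these distributions on $\zeta\in C_c^\infty(\RR^n)$ is bounded by
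\[
C\bigl(\|\Delta\phi\|_{s'}+\|\nabla\phi\|_{2,\Sigma}\bigr)\|\nabla\zeta\|_{s'} .
\]
Now $\Delta Y_j=\partial_j\diver Y+\sum_i\partial_i(\partial_iY_j-\partial_jY_i)$. The Calder\'on--Zygmund theorem gives
\begin{equation}
\|\nabla\phi\|_{s,\Pi}\le C\bigl(\|\Delta\phi\|_{s'}+\|\nabla\phi\|_{2,\Sigma}\bigr).
\tag{A.1}
\end{equation}

\step{Step 2: the boundary norm.}
The field $|\nabla\phi|^2e-2(\partial_e\phi)\nabla\phi$ is integrable on $\Pi$, and so is its divergence $-2\partial_e\phi\,\Delta\phi$. The divergence theorem gives the Rellich identity
\[
\int_\Sigma\Bigl((e\cdot\nu)\bigl(|\nabla_\tau\phi|^2-|\partial_\nu\phi|^2\bigr)-2(e\cdot\nabla_\tau\phi)\,\partial_\nu\phi\Bigr)=-2\int_\Pi\partial_e\phi\,\Delta\phi .
\]
Since $e\cdot\nu\le-c<0$, Young's inequality allows either square to be bounded in terms of the other. Hence
\[
\|\nabla\phi\|_{2,\Sigma}^2\le C\min\bigl\{\|\partial_\nu\phi\|_{2,\Sigma}^2,\|\nabla_\tau\phi\|_{2,\Sigma}^2\bigr\}+C\|\nabla\phi\|_{s,\Pi}\|\Delta\phi\|_{s'} .
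\]
Insert (A.1) and absorb $\|\nabla\phi\|_{2,\Sigma}$. Together with (A.1), the resulting inequality is (2.5).\qedbox

\begin{thebibliography}{99}
\bibitem{Babenko}
K. I. Babenko, On stationary solutions of the problem of flow past a body of a viscous incompressible fluid, \emph{Math. USSR-Sb.} \textbf{20} (1973), 1--25.

\bibitem{BiW}
D. Bichsel and P. Wittwer, Stationary flow past a semi-infinite flat plate: analytical and numerical evidence for a symmetry-breaking solution, \emph{J. Stat. Phys.} \textbf{127} (2007), 133--170.

\bibitem{BoW}
C. Boeckle and P. Wittwer, Decay estimates for steady solutions of the Navier--Stokes equations in two dimensions in the presence of a wall, \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 3346--3368.

\bibitem{Galdi}
G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, second ed., Springer, New York, 2011.

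\bibitem{GW}
D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{5} (1978), 381--404.

\bibitem{GN}
Y. Guo and T. T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, \emph{Ann. PDE} \textbf{3} (2017), Paper No. 10.

\bibitem{GWZ}
Z. Guo, P. Wittwer, and Y. Zhou, Asymptotic behavior of $D$-solutions to the steady Navier--Stokes flow in an exterior domain of a half-space, \emph{Z. Angew. Math. Phys.} \textbf{70} (2019), Paper No. 167.

\bibitem{HN}
F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019), 599--642.

\bibitem{Heywood}
J. G. Heywood, On uniqueness questions in the theory of viscous flow, \emph{Acta Math.} \textbf{136} (1976), 61--102.

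\bibitem{HW}
M. Hillairet and P. Wittwer, Asymptotic description of solutions of the planar exterior Navier--Stokes problem in a half space, \emph{Arch. Ration. Mech. Anal.} \textbf{205} (2012), 553--584.

\bibitem{JK}
D. S. Jerison and C. E. Kenig, The Neumann problem on Lipschitz domains, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{4} (1981), 203--207.

\bibitem{KPR}
M. V. Korobkov, K. Pileckas, and R. Russo, On convergence of arbitrary $D$-solution of steady Navier--Stokes system in 2D exterior domains, \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019), 385--407.

\bibitem{KR}
M. Korobkov and X. Ren, On basic velocity estimates for the plane steady-state Navier--Stokes system and its applications, \emph{J. Math. Fluid Mech.} \textbf{27} (2025), Paper No. 37. Numbering follows arXiv:2405.17884.

\bibitem{Leray}
J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl. (9)} \textbf{12} (1933), 1--82.

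\bibitem{LS}
J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup. (3)} \textbf{51} (1934), 45--78.

\bibitem{Olmstead}
W. E. Olmstead, A homogeneous solution for viscous flow around a half-plane, \emph{Quart. Appl. Math.} \textbf{33} (1975), 165--169.

\bibitem{OH}
W. E. Olmstead and D. L. Hector, On the nonuniqueness of Oseen flow past a half plane, \emph{J. Math. and Phys.} \textbf{45} (1966), 408--417.

\bibitem{Sazonov}
L. I. Sazonov, On the asymptotic behavior of the solution of the two-dimensional stationary problem of the flow past a body far from it, \emph{Math. Notes} \textbf{65} (1999), 202--207.

\bibitem{SZ}
Y. Sun and G. Zhang, A Liouville theorem for steady Navier--Stokes flows in the upper half-plane, preprint (2026), arXiv:2611.41359.
\end{thebibliography}
\end{document}
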